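# Depinning and velocity selection of kicked solitons in the two-dimensional Ginzburg-Landau medium with a weak grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical theory of the mobility of two-dimensional (2D) dissipative solitons in the cubic-quintic complex Ginzburg-Landau (CGL) equation with a weak square lattice. The soliton of the uniform medium is assumed to be linearly stable. No ansatz is used for its shape, and the gain and loss need not be small. Equations of motion are obtained with error bounds that hold for all kicks and propagation distances. If the pinned state is damped, the depinning threshold is proportional to the secant of the kick's angle, and we find it together with its first dissipative correction. We then prove that, in a sufficiently fine and weak grating, every stable soliton has an attracting nonzero velocity $v_*$ near the Bragg resonance. This follows from a sum rule for the mean force. Each velocity component locks separately, which produces axial and diagonal motion with speeds $v_*$ and $\sqrt2\,v_*$.

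## I. INTRODUCTION

Dissipative solitons in laser media exist because self-focusing compensates diffraction while gain compensates loss. Their standard model is the CGL equation [1], whose cubic-quintic version supports stable 2D beams [2,3]. Models of waveguides contain no diffusion term, which makes the equation Galilean invariant. A soliton may then travel at any velocity, as studied numerically, also in external potentials, by Sakaguchi [4]. A transverse grating [5] breaks this invariance and pins the soliton.

The response of the pinned soliton to a kick was explored by Besse, Leblond, Mihalache and Malomed [6]. Their simulations revealed a depinning threshold, the creation of soliton arrays above it, and the relaxation of free solitons to two discrete speeds, close to 2 and 3. They estimated the threshold from the Peierls-Nabarro (PN) barrier of a rigid Gaussian beam moving along a straight line. The discrete speeds were attributed to attractors, but were not derived. Later numerical works addressed dipoles and vortices [7] and quasi-1D lattices [8]. To our knowledge, neither the asymptotically exact threshold nor the existence of a selected velocity has been established.

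Rigorous equations of motion are known in related settings. They hold over finite times for conservative solitons [9], and for all times for damped pulses whose position obeys a first-order equation [10], including the recent treatment of the Lugiato-Lefever model by Bengel [11]. We follow the strategy of Refs. [10,11]. Here, however, the velocity is an additional neutral variable, whose fate is decided only at the second order in the lattice depth. It is also known that solitons crossing a lattice emit radiation [12], and that CGL pulses can lock to a velocity imposed by a standing-wave drive [13]. Our grating is static, so any preferred velocity must come from the dynamics itself.

The objective of this work is to derive the threshold and the selection of the velocity from the CGL equation, with controlled errors. The equations of motion are obtained in Section II. Section III gives the threshold and corrects the angular dependence predicted in Ref. [6]. The central result, the existence of attracting velocities, is proved in Section IV, and Section V concludes the paper. All numerical data quoted below are taken from the cited works.

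## II. THE MODEL AND THE EQUATIONS OF MOTION

### A. The Ginzburg-Landau equation and its stable soliton

The field $u(\mathbf R,Z)$, with $\mathbf R=(X,Y)$ ranging over the whole plane, obeys

$$
u_Z=\tfrac i2\nabla^2u+iVu+f(|u|^2)u,\qquad f(\rho)=-\delta+(i+\epsilon)\rho-(i\nu+\mu)\rho^2, \tag{1}
$$

$$
V=V_0[\cos(qX)+\cos(qY)], \tag{2}
$$

where $\delta>0$ and $V_0>0$. Up to a half-period shift, Ref. [6] corresponds to $q=2$. Primes stand for $d/dZ$, bars for complex conjugation, and $\langle w_1,w_2\rangle=\mathrm{Re}\int\bar w_1w_2\,d\mathbf x$.

Let $e^{i\beta Z}U(\mathbf x)$ be a soliton of the uniform medium, $V_0=0$, with a nonzero radially symmetric profile of the Schwartz class. The linearization around it is the real-linear operator

$$
L=L_0+W,\qquad L_0=\tfrac i2\nabla^2-\delta-i\beta,\qquad W\eta=(f+\delta+|U|^2f_\rho)\eta+f_\rho U^2\bar\eta, \tag{3}
$$

with $f$ and $f_\rho=df/d\rho$ taken at $\rho=|U|^2$. The symmetries produce five neutral modes: $L(iU)=0$, $L\partial_jU=0$, and $L(ix_jU)=-\partial_jU$, $j=1,2$. Our standing assumption is the usual linear stability:

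**(S)** *The only eigenvalue of $L$ with a nonnegative real part is zero, and its generalized eigenspace is spanned by these five modes.*

Stable fundamental solitons without diffusion are known from numerical studies [3,4,14]. We do not prove (S) for particular coefficients.

The spectral projector onto the neutral modes is

$$
\Pi w=\langle p_0,w\rangle\, iU+\sum_j\big[\langle p_j,w\rangle\, ix_jU-\langle g_j,w\rangle\,\partial_jU\big]. \tag{4}
$$

By rotational symmetry, $p_0$ is radial, while $p_j$ and $g_j$ are radial functions multiplied by $x_j/|\mathbf x|$. Moreover, $L^\dagger p_j=0$ and $\langle p_j,\partial_jU\rangle=0$. We define two form factors,

$$
\chi=q^{-1}\langle p_1,iU\sin qx_1\rangle,\qquad \gamma=\langle g_1,iU\sin qx_1\rangle . \tag{5}
$$

The kicked input is

$$
u(\mathbf R,0)=e^{i\mathbf k_0\cdot\mathbf R}u_0(\mathbf R),\qquad \mathbf k_0=(k_1,k_2)=k_0(\cos\theta,\sin\theta), \tag{6}
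$$

where $u_0$ is even in $X$ and in $Y$, and $\|u_0-U\|\le C_0V_0$ in the norm defined below. This class contains $U$. It also contains the pinned stationary soliton, which exists by the implicit function theorem, since zero is a simple eigenvalue of $L$ among even functions.

### B. The decay of perturbations

For $w=\int\hat w\,e^{i\mathbf K\cdot\mathbf x}d\mathbf K$, we set $\|w\|_n=\int(1+|\mathbf K|)^n|\hat w|\,d\mathbf K$ and $\|w\|=\|w\|_0$. The latter norm bounds $\max|w|$, is submultiplicative, and is unchanged by shifts, kicks and free diffraction. Hence Eq. (1) has a unique solution as long as this norm stays finite.

Assumption (S) implies that, for each $n$, there are $C_n,\kappa_n>0$ such that

$$
\|e^{Lt}(1-\Pi)w\|_n\le C_ne^{-\kappa_nt}\|w\|_n . \tag{7}
$$

To see this, consider $D(t)=\int_0^te^{L_0(t-s)}We^{L_0s}ds$. Its Fourier kernels, for the two terms of $W$, are bounded by rapidly decaying functions of $\mathbf K-\mathbf K_1$ multiplied by $\min(t,4/|K^2-K_1^2|)$ and $\min(t,4/|K^2+K_1^2+4\beta|)$. Their columns, normalized by the weight, depend continuously on $\mathbf K_1$ and vanish in norm as $|\mathbf K_1|\to\infty$, by dominated convergence. Therefore $D(t)$ is compact, and so is

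$$
e^{Lt}-e^{L_0t}=D(t)+\int_0^te^{Ls}WD(t-s)\,ds .
$$

As $\|e^{L_0t}\|=e^{-\delta t}$, the semigroup is quasi-compact. Such a semigroup decays exponentially on the complement of finitely many generalized eigenspaces, whose eigenvalues have nonnegative real parts (Ref. [15], Sec. V.3). The generalized eigenfunctions and their adjoints belong to the Schwartz class, because multiplication by the coefficients of $W$ gives decay and the resolvent of $L_0$ gives two derivatives. Thus (S) yields Eq. (7).

Next, for $m=(\phi,\boldsymbol\xi,\mathbf v)$ we introduce the isometry

$$
\mathcal G_mw=e^{i\phi+i\mathbf v\cdot(\mathbf R-\boldsymbol\xi)}\,w(\mathbf R-\boldsymbol\xi).
$$

If $m$ depends on $Z$, differentiation gives

$$
(\partial_Z-\tfrac i2\nabla^2)\mathcal G_mw=\mathcal G_m(\partial_Z-\tfrac i2\nabla^2-A)w,\qquad A=\mathbf a\cdot\nabla-i\mathbf b\cdot\mathbf x-ic, \tag{8}
$$

$$
\mathbf a=\boldsymbol\xi'-\mathbf v,\qquad \mathbf b=\mathbf v',\qquad c=\phi'-\mathbf v\cdot\boldsymbol\xi'+v^2/2 . \tag{9}
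$$

Although $A$ is unbounded, it does not destroy the decay. If $\mathbf a,\mathbf b,c$ are continuous and smaller than some $\epsilon_0$, then, for some $\kappa>0$,

$$
\zeta_Z=L\zeta+A\zeta+h,\quad\Pi\zeta=0\quad\Longrightarrow\quad\|\zeta(Z)\|\le Ce^{-\kappa Z}\|\zeta(0)\|+C\sup_{[0,Z]}\|h\| . \tag{10}
$$

Indeed, choose $T$ with $\|e^{LT}(1-\Pi)\|\le1/4$. On an interval $[Z_1,Z_1+T]$, solve Eqs. (9) for an auxiliary $m$ with $m(Z_1)=0$, so that $m=O(\epsilon_0)$. By Eq. (8), the function $z=\mathcal G_m\zeta$ satisfies

$$
z_Z=Lz+(\mathcal G_mW\mathcal G_m^{-1}-W)z+\mathcal G_mh .
$$

The operator in parentheses has norm $O(\epsilon_0)$, as the coefficients of $W$ are Schwartz functions. Duhamel's formula then gives $\|\zeta(Z_1+T)\|\le\frac12\|\zeta(Z_1)\|+C\sup\|h\|$, with a bounded amplification inside the interval. Iteration proves Eq. (10).

### C. The motion of the kicked soliton

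**Theorem 1.** *There is $V_c>0$, independent of $q$ and $\mathbf k_0$, such that for $V_0<V_c$ the solution with input (6) exists for all $Z\ge0$ and has the form*

$$
u=e^{i\beta Z}\mathcal G_m(U+\eta),\qquad\Pi\eta=0,\qquad\|\eta\|\le CV_0 . \tag{11}
$$

*Its parameters start from $\boldsymbol\xi=0$, $\mathbf v=\mathbf k_0$, and obey*

$$
\xi_j'=v_j-\gamma V_0\sin q\xi_j+O(V_0^2),\qquad v_j'=-q\chi V_0\sin q\xi_j+O(V_0^2), \tag{12}
$$

*uniformly in $Z$, $q$ and $\mathbf k_0$.*

To prove this, note that near the family $\mathcal G_mU$ the five conditions $\Pi\eta=0$ determine $m$ by the implicit function theorem. The size of the neighborhood does not depend on $m$, because the $\mathcal G_m$ form a group of isometries. The conditions pair $u$ with Schwartz functions, hence $m(Z)$ is continuously differentiable. The evenness of $u_0$ gives the stated initial values.

Substituting the decomposition into Eq. (1), we find $\eta_Z=L\eta+AU+Q$, where

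$$
Q=iV(\mathbf x+\boldsymbol\xi)(U+\eta)+N(\eta)+A\eta .
$$

Here $N(\eta)=N_2(\eta,\eta)+O(\|\eta\|^3)$ is the nonlinear remainder, with a symmetric bilinear form $N_2$. Since $AU$ is a combination of neutral modes, projection yields the exact system

$$
a_j=\langle g_j,Q\rangle,\qquad b_j=\langle p_j,Q\rangle,\qquad c=\langle p_0,Q\rangle,\qquad\eta_Z=L\eta+(1-\Pi)Q . \tag{13}
$$

In these scalar products $\nabla$ and $\mathbf x$ can be transferred to the adjoint functions. Therefore, while $\|\eta\|\le r\ll1$, we have $\mathbf a,\mathbf b,c=O(V_0+r^2)$. The last equation in (13) then takes the form (10), with

$$
h=(1-\Pi)[iV(U+\eta)+N]-\Pi A\eta=O(V_0+r^2).
$$

It follows that $\|\eta\|\le C(V_0+r^2)$. For $r=2CV_0$ and small $V_0$ this is strictly less than $r$, so the bound persists for all $Z$. Finally, keeping $Q=iVU$ in Eq. (13) and using parity gives Eq. (12). This completes the proof.

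In particular, below the depth $V_c$ no kick can destroy the soliton, replicate it, or generate a background. The patterns found in Refs. [6–8] thus require a finite depth of the lattice.

## III. THE DEPINNING THRESHOLD

### A. The passage over the barrier

Small oscillations in Eqs. (12) obey $\xi''+q\gamma V_0\xi'+q^2\chi V_0\xi=0$. A half-period shift of the lattice reverses the signs of both $\chi$ and $\gamma$. Hence the lattice has a well with damped oscillations, as the depinning problem presupposes, when $\chi\gamma>0$. In this section we assume this inequality, place the well at the origin, so that $\chi,\gamma>0$, and keep $q$ fixed.

**Theorem 2.** *Let*

$$
k_c=2\sqrt{\chi V_0}+\tfrac23\gamma V_0 . \tag{14}
$$

*For small $V_0$, if $|k_j|<k_c-CV_0^{3/2}$, then $|\xi_j|<\pi/q$ and $v_j=O(\sqrt{V_0})$ for all $Z$. If $|k_j|>k_c+CV_0^{3/2}$, then $|\xi_j|$ crosses the barrier at $\pi/q$. Both statements hold for any value of the other component of the kick.*

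We introduce $\vartheta=q\xi_j$, $\omega=v_j/\sqrt{\chi V_0}$, $\tau=q\sqrt{\chi V_0}\,Z$, and $\alpha=\gamma\sqrt{V_0/\chi}$. Then Eqs. (12) become

$$
\vartheta_\tau=\omega-\alpha\sin\vartheta+O(\alpha^3),\qquad\omega_\tau=-\sin\vartheta+O(\alpha^2). \tag{15}
$$

The separatrix, calculated to first order as in Melnikov's method, can be enclosed between two curves defined for $0\le\vartheta\le\pi$:

$$
\Omega_\pm=2\cos\frac\vartheta2+\frac{\frac43\alpha[1-\sin^3(\vartheta/2)]\pm M\alpha^2(\pi-\vartheta)}{2\cos(\vartheta/2)} . \tag{16}
$$

They are smooth up to $\vartheta=\pi$, where $\Omega_\pm=\pm M\alpha^2$. Squaring Eq. (16) and differentiating, we obtain

$$
\Omega_\pm\frac{d\Omega_\pm}{d\vartheta}=-\sin\vartheta-\alpha\sin\frac\vartheta2\sin\vartheta\mp M\alpha^2+O(\alpha^2).
$$

Consequently, on the curves $\omega=\Omega_\pm$,

$$
(\omega-\Omega_\pm)_\tau=\pm M\alpha^2+O(\alpha^2). \tag{17}
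$$

The remainder is independent of $M$ as long as $M\alpha\le1$. We fix $M$ large and then take $\alpha$ small.

A trajectory starting above $\Omega_+$ stays above it. There $\vartheta_\tau\ge2(1-\alpha)\cos(\vartheta/2)+M\alpha^2-O(\alpha^3)>0$, so it crosses $\vartheta=\pi$.

For the opposite case we construct a trapping region. The function $H=\omega^2/2-2\cos^2(\vartheta/2)$ satisfies

$$
H_\tau=-\alpha\sin^2\vartheta+O(\alpha^2)(|\omega|+|\sin\vartheta|).
$$

Continue $\Omega_-$ to $-\pi\le\vartheta\le0$ as the branch $\omega>0$ of the curve $H-M\alpha^2\vartheta=\mathrm{const}$. The constant is $\frac43\alpha+O(M\alpha^2)$. On this arc $\omega\ge\max(\sqrt\alpha,|\sin\vartheta|)$ and $\vartheta_\tau\ge\omega/2$, so that

$$
(H-M\alpha^2\vartheta)_\tau\le(C-M/2)\alpha^2\omega<0 .
$$

Now consider the region $|\vartheta|\le\pi$, $-\Omega_-(-\vartheta)\le\omega\le\Omega_-(\vartheta)$. The flow points inward on its upper boundary, by Eq. (17) and the last inequality. It also points inward on the side $\vartheta=\pi$, where $\vartheta_\tau\le-M\alpha^2+O(\alpha^3)$. The rest of the boundary follows by symmetry, hence trajectories cannot leave the region. As $\Omega_\pm(0)=2+\frac23\alpha+O(\alpha^2)$, Theorem 2 is proved.

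### B. The dependence on the orientation of the kick

The soliton leaves its cell when either component of the kick exceeds the critical value. For $0\le\theta\le\pi/4$ this gives

$$
(k_0)_{\rm thr}=\frac{2\sqrt{\chi V_0}+\frac23\gamma V_0}{\cos\theta}+O(V_0^{3/2}). \tag{18}
$$

For a real conservative profile, $p_1\propto i\partial_1U$ and $g_1\propto x_1U$. Then $\gamma=0$, and $\chi$ is the average of $\cos qx_1$ over the intensity. With a Gaussian profile and $\theta=0$, Eq. (18) thus reduces to the PN estimate of Ref. [6]. The second term quantifies the increase of the threshold by losses, which that work anticipated.

The angular factor of the PN estimate is $[1+\sin^2(\frac\pi2\tan\theta)]^{1/2}$. It exceeds $\sec\theta$ for all $0<\theta<\pi/4$, and is therefore incorrect even as $V_0\to0$. The reason is that the soliton does not follow a straight line: its two coordinates move independently at this order.

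The simulations [6] used $V_0=1$, outside the range of our proof, so a comparison is only indicative. At $\theta=\pi/8$, their quoted thresholds give $(k_0)_{\rm thr}(\theta)/(k_0)_{\rm thr}(0)=1.077$. Equation (18) predicts $1.082$, and the PN estimate $1.169$. At $\theta=\pi/4$ both predict $1.414$, while Table I and the text of Ref. [6] give $1.40$ and $1.28$, respectively. The secant law also accords with the observation made there that the outcome is mainly controlled by $k_0\cos\theta$.

## IV. THE ESTABLISHED VELOCITIES

### A. The mean force

For a running soliton, the first-order force in Eq. (12) averages to zero, and the deformation of the beam must be taken into account. With $\mathcal V_j=\cos q(x_j+\xi_j)$, we define

$$
y_j(\xi_j,v_j)=\int_0^\infty e^{Lt}(1-\Pi)\big[iU\cos q(x_j+\xi_j-v_jt)\big]dt . \tag{19}
$$

This function solves $v_j\partial_{\xi_j}y_j=Ly_j+(1-\Pi)i\mathcal V_jU$ and contains only the first harmonic of $q\xi_j$. By Eq. (7), at fixed $q$ it is bounded in each norm $\|\cdot\|_n$, together with its derivatives in $\xi_j$ and $v_j$, uniformly in these variables. The norm $\|\mathbf xy_j\|$ is uniformly bounded too. This follows by expressing $y_j$ through $e^{L_0t}$, with $Wy_j$ added to the source, and using $\mathbf xe^{L_0t}=e^{L_0t}(\mathbf x-it\nabla)$.

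Let $y=y_1+y_2$ and $\zeta=\eta-V_0y$. According to Eq. (13), $\zeta$ satisfies Eq. (10) with

$$
h=(1-\Pi)[iV\eta+N(\eta)]-\Pi A\eta+V_0(A-\mathbf a\cdot\partial_{\boldsymbol\xi}-\mathbf b\cdot\partial_{\mathbf v})y=O(V_0^2).
$$

Hence $\|\zeta\|\le C(V_0^2+V_0e^{-\kappa Z})$. Further, the coefficients of $A$ coincide, up to $O(V_0^2)$, with those of $V_0(A_1+A_2)$, where

$$
A_l=\sin(q\xi_l)\,(iq\chi x_l-\gamma\partial_l)-ic_0\cos q\xi_l,\qquad c_0=\langle p_0,iU\cos qx_1\rangle .
$$

Inserting these results into $b_1=\langle p_1,Q\rangle$, we arrive at

$$
v_1'=-q\chi V_0\sin q\xi_1+V_0^2(B_{11}+E)+O(V_0^3+V_0^2e^{-\kappa Z}), \tag{20}
$$

$$
B_{ln}=\langle p_1,(i\mathcal V_l+A_l)y_n+N_2(y_l,y_n)\rangle,\qquad E=B_{12}+B_{21}. \tag{21}
$$

The term $B_{22}$ vanishes by parity in $x_1$. The term $B_{11}$ depends only on $(\xi_1,v_1)$, and $E$ contains only the harmonics $e^{iq(\pm\xi_1\pm\xi_2)}$.

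Suppose that $v_1$ lies in a compact interval of positive values. The substitution $\tilde v=v_1-\chi V_0\cos(q\xi_1)/v_1$ cancels the first term in Eq. (20). By Eq. (12), it adds to $B_{11}$ the expression

$$
-\frac{q\chi\gamma}{v_1}\sin^2q\xi_1-\frac{q\chi^2}{v_1^2}\sin q\xi_1\cos q\xi_1 .
$$

The oscillating part of the sum is removed by subtracting $V_0^2\Psi$ from $\tilde v$, where $v_1\partial_{\xi_1}\Psi$ equals that part. The result is

$$
\tilde v'=V_0^2[F(\tilde v)+E]+O(V_0^3+V_0^2e^{-\kappa Z}),\qquad\tilde v=v_1+O(V_0), \tag{22}
$$

$$
F(v)=\operatorname{mean}_{\xi}B_{11}(\xi,v)-\frac{q\chi\gamma}{2v}. \tag{23}
$$

If $|v_2|$ stays away from $v_1$, the frequencies $q(v_1\pm v_2)$ are bounded away from zero, and one more such substitution removes $E$. If $k_1=k_2$ and $u_0$ is symmetric under $X\leftrightarrow Y$, then $\xi_1=\xi_2$ and $v_1=v_2$ for all $Z$. In that case $E$ can be replaced by its mean on the diagonal, which we denote by $G(v)$.

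We call a zero of a function *stable* if the function changes there from positive to negative. A *capture interval* is a compact interval that contains this zero in its interior and contains no other zero.

**Theorem 3.** *Fix $q$, and let $v_*$ be a stable zero of $F$ with a capture interval $J\subset(0,\infty)$. Let $k_1\in J$, and let either $k_2=0$, or $k_2$ be below the threshold of Theorem 2. Then $\limsup_{Z\to\infty}|v_1-v_*|$ tends to zero with $V_0$, and it is $O(V_0)$ if the zero is simple. The same holds for symmetric diagonal inputs, with $F$ replaced by $F+G$.*

In the first case $v_2=0$ by symmetry, or $v_2=O(\sqrt{V_0})$ by Theorem 2, so $E$ is removable. Up to $Z=\kappa^{-1}\ln(1/V_0)$, the variable $\tilde v$ changes by only $O(V_0^2\ln V_0^{-1})$. Afterwards $\tilde v'=V_0^2[F(\tilde v)+O(V_0)]$. On a slightly enlarged interval $J$, this derivative points toward $v_*$ wherever $|F|>CV_0$. Hence $\tilde v$ reaches the neighborhood of $v_*$ and stays in it. The diagonal case is identical.

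It remains to show that stable zeros exist. We do this for gratings whose period is small compared to the width of the soliton.

### B. Fine gratings and the Bragg resonance

Let $\ell=q^{-1}\ln q$, and introduce the correlation function of the soliton with its adjoint mode, along with its one-sided transform:

$$
\Gamma(s)=\int\bar p_1(\mathbf x)\,U(x_1+s,x_2)\,d\mathbf x,\qquad\Phi(\sigma)=-\frac14\,\mathrm{Re}\int_0^\infty e^{i\sigma s}\Gamma(s)\,ds . \tag{24}
$$

Neither depends on the grating. We claim that, as $q\to\infty$,

$$
F(v)=q^{-1}\Phi(v-q/2)+O(\ell^2),\qquad E=O(\ell^2), \tag{25}
$$

uniformly for $v\ge1$ in the first formula, and for all $\boldsymbol\xi,\mathbf v$ in the second.

Consider sources of the form $S=\sum_\pm e^{\pm iq(x_1+\xi)}S_\pm(\mathbf x)$, measured by $[S]_n=\max_\pm\sup(1+|\mathbf K|)^n|\hat S_\pm|$. Let $\mathcal RS$ denote the response defined as in Eq. (19). By Eq. (7), $\|\mathcal RS\|\le C[S]_3$. Let $\mathcal R_0S$ be the response with $L$ replaced by $L_0$ and $\Pi$ omitted. It is explicit:

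$$
\mathcal R_0S=\sum_\pm e^{\pm iq(x_1+\xi)}h_\pm,\qquad\hat h_\pm=\frac{\hat S_\pm}{\delta+iD_\pm},\qquad D_\pm=\frac{K^2+q^2}2+\beta\pm q(K_1+v). \tag{26}
$$

For every $v$,

$$
\int\frac{(1+|\mathbf K|)^{-3}\,d\mathbf K}{|\delta+iD_\pm|}\le C\ell . \tag{27}
$$

Indeed, the region $|\mathbf K|>q/2$ contributes $O(1/q)$. In the remaining region $|\partial D_\pm/\partial K_1|\ge q/2$, and $D_\pm$ varies over an interval of length $O(q^2)$. Taking $D_\pm$ as the integration variable instead of $K_1$ gives the logarithm.

Thus $\|h_\pm\|_n\le C\ell[S]_{n+3}$. The operator $W$ preserves the form of the source, so $[W\mathcal R_0S]_n\le C_n\ell[S]_{n+3}$. Comparison of the equations solved by the two responses gives $\mathcal R=(1-\Pi)\mathcal R_0+\mathcal RW\mathcal R_0$. Applying it twice to $S=i\mathcal V_1U$, for which $S_\pm=iU/2$, we find

$$
y_1=(1-\Pi)\mathcal R_0S+(1-\Pi)\mathcal R_0W\mathcal R_0S+\mathcal R(W\mathcal R_0)^2S=\mathcal R_0S+O(\ell^2),\qquad\|y_1\|=O(\ell). \tag{28}
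$$

The same is true for $y_2$. We have used $|\hat h_\pm|\le|\hat U|/2\delta$, which makes the overlap of $e^{\pm iqx_1}h_\pm$ with any Schwartz function smaller than every power of $1/q$. The coefficients $\chi,\gamma,c_0$ are equally small.

In Eq. (21), the terms with $N_2$ are $O(\ell^2)$, and those with $A_l$ are negligible. The remaining terms of $E$ carry the factors $e^{iq(\pm x_1\pm x_2)}$, up to $O(\ell^2)$. This proves the bound on $E$, and leaves

$$
F=\tfrac12\langle p_1,i(h_++h_-)\rangle+O(\ell^2).
$$

For $v>0$, large $q$ and $|\mathbf K|\le q/4$ we have $D_+\ge q^2/8$, hence $\|h_+\|=O(q^{-2})$. The other term is the Bragg-reflected wave. With $\sigma=v-q/2$, we have $D_-=K^2/2+\beta-q(K_1+\sigma)$, and so

$$
h_-(\mathbf x)=\frac i{2q}\int_0^\infty e^{i\sigma s}\,[e^{L_0s/q}U](x_1+s,x_2)\,ds . \tag{29}
$$

Replacing $U$ by $e^{L_0t}U$ in $\Gamma(s)$ changes it by at most $Ct(1+s)^{-3}$, as seen from three integrations by parts in $K_1$. With $t=s/q$, this gives $\frac12\langle p_1,ih_-\rangle=\Phi(\sigma)/q+O(q^{-2})$, which establishes Eq. (25).

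### C. The existence of a selected velocity

**Theorem 4.** *For every soliton satisfying (S), the function $\Phi$ has finitely many real zeros, and at least one of them is stable.*

The proof combines a sum rule with the behavior of $\Phi$ at infinity.

*The sum rule.* The function $\Gamma$ is odd and belongs to the Schwartz class. Therefore

$$
\int_{-\infty}^{\infty}\Phi(\sigma)\,d\sigma=-\frac\pi4\,\mathrm{Re}\,\Gamma(0)=0 . \tag{30}
$$

*The tails of the soliton.* Let $\lambda^2=2(\beta-i\delta)$, with $\lambda_r=\mathrm{Re}\,\lambda>0$, and write $\bar p_1=P(r)x_1/r$. The functions $U(r)$ and $P(r)$ solve the modified Bessel equations of orders 0 and 1, with the same $\lambda$, perturbed by real-linear terms with rapidly decaying coefficients. Asymptotic integration from infinity [16] gives

$$
U=U_\infty\mathsf K_0(\lambda r)+O(e^{-3\lambda_rr}),\qquad P=P_\infty\mathsf K_1(\lambda r)+O(e^{-3\lambda_rr}), \tag{31}
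$$

where $\mathsf K_{0,1}$ are the Macdonald functions. Both amplitudes are nonzero. Otherwise the corresponding Volterra equation would be homogeneous, and $U$ or $P$ would vanish identically. In particular, $\Gamma$ decays exponentially, so $\Phi$ is real-analytic.

*The real part of $\Gamma$ is not identically zero.* Suppose that it is. By rotational symmetry, $\langle p_1,U(\cdot+\mathbf s)\rangle=(s_1/|\mathbf s|)\,\mathrm{Re}\,\Gamma(|\mathbf s|)$ then vanishes for all $\mathbf s$ in the plane. As $\hat p_1$ is odd and $\hat U$ is even, the product $\overline{\hat p_1}\,\hat U$ must be real.

Restrict this product to $\mathbf K=(t,0)$. By Eq. (31), it continues meromorphically to the strip $|\mathrm{Im}\,t|<2\lambda_r$. Its only singularities there are double poles at $t=\pm i\lambda$, one order being supplied by each factor. A function that is real on the real axis has poles symmetric under conjugation, so $\lambda^2$ must be real. This contradicts $\delta>0$.

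*The function $\Gamma$ is real-analytic.* It suffices to show that $\hat U$ decays exponentially, in the spirit of Ref. [17]. The stationary equation bounds $|\hat U|$ by $C(1+K^2)^{-1}$ times the sum of its threefold and fivefold convolutions. For the truncated moment $I(b)=\int e^{b\min(|\mathbf K|,n)}|\hat U|\,d\mathbf K$, splitting the integral at $|\mathbf K|=\Lambda$ gives

$$
I\le e^{b\Lambda}\|U\|+C\Lambda^{-2}(I^3+I^5).
$$

Choose $\Lambda$ so that the last term is less than $\|U\|$ at $I=3\|U\|$. Since $I(0)=\|U\|$, continuity gives $I(b)<3\|U\|$ for $b\le\Lambda^{-1}\ln2$, uniformly in $n$. Hence $\Gamma$ is analytic in a strip.

*The sign at infinity.* By the last two steps, $\mathrm{Re}\,\Gamma$ has a first nonvanishing derivative at $s=0$. Its order $n$ is odd, and $n\ge3$ because $\langle p_1,\partial_1U\rangle=0$. Repeated integration by parts in Eq. (24) yields

$$
\Phi(\sigma)=\frac{(-1)^{(n-1)/2}}4\,\frac{\langle p_1,\partial_1^nU\rangle}{\sigma^{n+1}}+O(\sigma^{-n-3}),\qquad\sigma\to\pm\infty . \tag{32}
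$$

As $n+1$ is even, $\Phi$ is nonzero and has the *same* sign at both ends of the axis. Being analytic, it has finitely many zeros. By the sum rule (30), it takes the opposite sign somewhere in between. It therefore changes sign in both directions, which proves Theorem 4.

The role of dissipation is seen by inserting a real conservative profile into Eq. (24). Then $\Phi$ equals $\sigma$ times a nonnegative function. Bragg reflection removes the slow spectral components of a soliton with $v>q/2$, and the fast ones if $v<q/2$, so that it repels the velocity from the resonance. Dissipation adds the even tail (32), which prevails at large detuning and stops the drift on one side.

### D. Axial and diagonal motion

**Theorem 5.** *Assume (S). Let $\sigma_*$ be a stable zero of $\Phi$ with a capture interval $J$, and put $v_*=q/2+\sigma_*$. For any $d>0$, all sufficiently large $q$, and $0<V_0<V_*(q,d)$, every component of the kick with $|k_j|-q/2\in J$ gives*

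$$
\limsup_{Z\to\infty}\big|\,\xi_j'-v_*\operatorname{sgn}k_j\big|\le d, \tag{33}
$$

*whatever the other component is. If $\sigma_*$ is simple, one may take $d=Cq^{-1}\ln^2q$.*

By symmetry it suffices to consider $j=1$ and $k_1>0$. After the initial transient, Eqs. (22) and (25) give

$$
\tilde v'=\frac{V_0^2}q\Big[\Phi(\tilde v-q/2)+O(q^{-1}\ln^2q)+O_q(V_0)\Big], \tag{34}
$$

where only the last constant depends on $q$. This holds for any motion of the second coordinate, including the resonant case $|v_2|=v_1$. On a slightly enlarged $J$, outside $|\sigma-\sigma_*|<d/2$, the function $|\Phi|$ has a positive lower bound, which is proportional to $d$ for a simple zero. Choosing first $q$ and then $V_0$ makes both remainders smaller than this bound. Thus $\tilde v$ enters $|\tilde v-v_*|\le d/2$ and remains there. Since $\xi_1'=\tilde v+O(V_0)$, Eq. (33) follows.

Theorems 4 and 5 give two regimes, with the accuracy of Eq. (33):

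- If one component of the kick is captured and the other is zero (or subthreshold, when $\chi\gamma>0$), the soliton runs along a lattice axis with speed $v_*$.
- If both components are captured, even when they are unequal, the trajectory turns toward a diagonal, and the speed approaches $\sqrt2\,v_*$.

A single selected component thus produces two speeds. The values close to 2 and 3 reported in Ref. [6] have approximately this ratio, and bent trajectories were observed there after strong oblique kicks. We conjecture that these are the axial and diagonal regimes, although Ref. [6] associates both values with axial motion at $\theta=\pi/8$. Its parameters are not covered by Theorem 5. The conjecture can be tested by recording the two velocity components separately.

## V. CONCLUSIONS

We have derived the motion of a kicked 2D dissipative soliton in a weak grating directly from the CGL equation, with error bounds valid at all propagation distances. The depinning threshold obeys the secant law (18), which replaces the PN estimate and includes the leading effect of dissipation. For any lattice period, the stable zeros of the mean force (23) are attracting velocities. For fine gratings such a zero always exists, because the resonant force has zero integral and tails of equal sign. The selection of discrete velocities, previously seen in simulations, is thereby proved in this regime, and the axial and diagonal speeds are in the ratio $1:\sqrt2$.

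The results rest on the linear stability of the free soliton, and the threshold formula also requires a damped pinned state. The admissible lattice depth has not been evaluated. For the coefficients of Ref. [6] it may be quite small, since duplication was observed in a quasi-1D lattice already at $V_0=0.2$ [8]. The formation of arrays and the collisions in deep lattices remain outside the present theory. It would be natural to extend the sum rule to such lattices and to moving vortices.
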